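\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tp}{tp}
\def\Z{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\F{{\mathcal F}}
\def\m{{\mathfrak m}}
\def\phi{\varphi}
\def\eps{\varepsilon}

\title{Borel completeness of theories of modules\\ without closure under products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laskowski and Ulrich proved that $Th(R^{(\omega)})$ is Borel complete whenever the countable ring $R$ fails the DCC on pp-definable subgroups. We extend their theorem to complete theories that need not be closed under products, and in several settings we find the exact dividing line. For a countable noetherian ring, $Th({}_RR)$ itself is Borel complete if and only if it is not superstable. We determine the Borel complete theories of all modules over countable Dedekind domains, and of all flat or finitely generated modules over countable commutative noetherian rings. In particular, the theory of an abelian group $A$ is Borel complete unless, for some $n\ge1$, the dimensions of the groups $nA/pnA$ are bounded as $p$ ranges over the primes. We also show that the theorem of Laskowski and Ulrich becomes false if ${}_RR$ is replaced by an arbitrary module.
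\end{abstract}

\section{Introduction}

How hard is it to classify the countable models of a complete theory of modules? Friedman and Stanley \cite{FS} gave this question a precise form. The models with universe $\omega$ of a countable theory $T$ form a standard Borel space. A \emph{Borel reduction} of $T$ to $T'$ is a Borel map between these spaces that preserves both isomorphism and non-isomorphism. The theory $T$ is \emph{Borel complete} if every countable theory reduces to it, and it is enough that the theory of graphs does. The isomorphism relation of a Borel complete theory is not Borel. At the other extreme, $T$ is \emph{smooth} if its countable models are classified by a real number computed in a Borel way.

Torsion-free abelian groups are Borel complete, by Paolini and Shelah \cite{PS} and by Laskowski and Ulrich \cite{LU1}. The latter paper also decides when the class of all modules over a countable commutative ring is Borel complete. These classes are given by incomplete theories. For complete theories, the following was proved recently.

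\begin{Theorem}[Theorem 1.2 of \cite{LU2}]\label{old}
If $R$ is a countable ring and ${}_RR$ has an infinite, strictly descending chain of pp-definable subgroups, then $Th(R^{(\omega)})$ is Borel complete.
\end{Theorem}

The infinite direct sum makes the theory closed under products, so that every index of one pp-definable subgroup in another is $1$ or $\infty$. The f.g.\ hulls on which the proof rests depend on this. Thus Theorem~\ref{old} says nothing about $Th({}_RR)$ for $R=\Z[x]$, nor about any abelian group $A$ for which some $A/pA$ is finite and non-zero. Our first result removes the restriction.

\begin{Theorem}\label{main}
Let $R$ be a countable ring and let $M$ be any left $R$-module. Suppose that $\phi_0(M)\ge\phi_1(M)\ge\cdots$ are pp-definable subgroups, and that for each $n$ there is $r_n\in R$ such that $r_nM\subseteq\phi_n(M)$ and $r_nM$ has infinite image in $\phi_n(M)/\phi_{n+1}(M)$. Then $Th(M)$ is Borel complete.
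\end{Theorem}

Theorem~\ref{old} is the case $M=R^{(\omega)}$, with any $r_n\in\phi_n(R)\setminus\phi_{n+1}(R)$. A more general criterion is Theorem~\ref{wide}.

\begin{Corollary}\label{flat}
Over a countable right coherent ring, every flat left module that is not superstable has a Borel complete theory.
\end{Corollary}

For (left and right) noetherian rings we can say exactly when the infinite direct sum in Theorem~\ref{old} can be dropped.

\begin{Theorem}\label{noeth}
Let $R$ be a countable noetherian ring and let $1\le k<\omega$. The following are equivalent.
\begin{enumerate}
\item $Th(R^k)$ is Borel complete;
\item ${}_RR$ is not superstable;
\item $R$ has an infinite descending chain of right ideals, each of infinite index in its predecessor.
\end{enumerate}
\end{Theorem}

For other modules there is a second source of Borel completeness, which has no counterpart among theories closed under products. For a maximal ideal $\m$ of a commutative ring, let $d_\m(M)$ be the dimension of $M/\m M$ if this group is finite, and $\infty$ otherwise.

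\begin{Theorem}\label{comm}
Let $M$ be a module over a countable commutative noetherian ring $R$. Assume that $R$ is a Dedekind domain, or $M$ is flat, or $M$ is finitely generated. Then $Th(M)$ is Borel complete if and only if one of the following holds.
\begin{enumerate}
\item[(a)] For some $r\in R$, every group $r^nM/r^{n+1}M$ is infinite.
\item[(b)] For every $k\in\omega$, infinitely many maximal ideals $\m$ have $d_\m(M)\ge k$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{ab}
The theory of an abelian group $A$ fails to be Borel complete if and only if there are $n,k\ge1$ with $|nA/pnA|\le p^k$ for every prime $p$.
\end{Corollary}

For example, no $Th(\Z^k)$ is Borel complete. The superstable groups $\bigoplus_p(\Z_{(p)})^p$ and $\bigoplus_p\bigoplus_{i\le p}\Z/p^i\Z$ both have Borel complete theories.

One might hope that the elements $r_n$ in Theorem~\ref{main} are superfluous, so that every non-superstable theory of modules is Borel complete. This is false, and both directions of $(1)\Leftrightarrow(2)$ in Theorem~\ref{noeth} fail for general rings.

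\begin{Theorem}\label{examples}
Each of the following holds for some countable ring $R$.
\begin{enumerate}
\item There is an $R$-module $M$ failing the DCC on pp-definable subgroups for which $Th(M^{(\omega)})$ is smooth.
\item $Th({}_RR)$ is not superstable, and its isomorphism relation is Borel.
\item $Th({}_RR)$ is superstable and Borel complete.
\end{enumerate}
\end{Theorem}

We do not have a criterion that covers every complete theory over every countable ring.

\subsection{Overview of the arguments}

As in \cite{LU1,LU2}, we record a family of subgroups by realizing and omitting generic types. This idea goes back to Corner \cite{Corner}. In place of f.g.\ hulls we use an explicit amalgam, built in Section~\ref{amalgam}, which can be added to a fixed model of the theory. What we recover from the resulting model is a tagged vector space over a division ring that we do not control and that may be uncountable. Section~\ref{tagged} therefore codes graphs in a way that works over all division rings at once. It combines a version of the combinatorial frame of \cite{PS} (see also \cite{CHT}) with the use of a second copy of the frame from \cite{LU1}.

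Section~\ref{positive} proves Theorem~\ref{main}, along with the criterion behind Theorem~\ref{comm}(b). The latter is a linear analogue of the theorem of \cite{LU3} on cross-cutting equivalence relations with unboundedly many classes. The new difficulty is that only triangular automorphisms may be available.

For the negative results we use the theorem of \cite{LU4} that a Borel complete class has a member whose automorphism group involves $S_\infty$. In Section~\ref{negative} we show that a polynomial identity in the endomorphism ring prevents this. Section~\ref{proofs} proves the classifications and Section~\ref{ex} gives the examples.

\section{Preliminaries}

Rings are countable with unit, except for endomorphism rings and division rings of scalars. Modules are left modules unless we say otherwise. The letters $a,x,y,z,w$ may denote finite tuples, and $\tp^+(a)$ is the set of pp formulas true of $a$. The facts recalled in this section can be found in \cite{Prest,Ziegler}.

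The theory of $M$ is determined by the indices $[\phi(M):\psi(M)]\in\{1,2,\dots,\infty\}$, for pp formulas $\psi\le\phi$. These indices are multiplicative on pure exact sequences, and $\bigoplus M_i\preceq\prod M_i$. A module is superstable if and only if it has no infinite descending chain of pp-definable subgroups in which every index is infinite.

Let $T$ be a complete theory. A module $U$ is \emph{unlimited} for $T$ if $\phi(U)=\psi(U)$ whenever the corresponding index is finite in $T$. The unlimited modules form an elementary class closed under products, direct sums, pure submodules and pure extensions. If $M\models T$ is pure in $N$, then $N\models T$ if and only if $N/M$ is unlimited.

\begin{Fact}\label{pi}
\begin{enumerate}
\item If $N$ is pure-injective, every finitely satisfiable set of pp formulas over $N$ is realized in $N$. If also $a\in M$, $z\in N$ and $\tp^+(a)\subseteq\tp^+(z)$, then some homomorphism $M\to N$ takes $a$ to $z$.
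\item Every module $N$ has a pure-injective envelope $\overline N\succeq N$. An endomorphism of $\overline N$ fixing $N$ pointwise is an automorphism.
\item A tuple $a$ in a pure-injective module lies in a direct summand $H(a)$, its \emph{hull}, such that every homomorphism on $H(a)$ leaving $\tp^+(a)$ unchanged is a split embedding.
\item An indecomposable pure-injective module has a local endomorphism ring, and it is the hull of each of its non-zero tuples.
\item If $\tp^+(a)$ is maximal among the pp-types that are realized in unlimited modules and omit a given formula, then $H(a)$ is indecomposable.
\end{enumerate}
\end{Fact}

Let $H$ be an indecomposable pure-injective module, and let $\Delta_H$ be the residue division ring of $\End(H)$. Let $W_H(N)$ be the quotient of $\Hom(H,\overline N)$ by the maps that are not split embeddings. As $\End(H)$ is local, this is a right $\Delta_H$-vector space.

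\begin{Lemma}\label{W}
$W_H$ is an additive functor. If $N'$ is pure in $N$, then the sequence $0\to W_H(N')\to W_H(N)\to W_H(N/N')$ is exact.
\end{Lemma}

\begin{proof}
A homomorphism extends to the envelopes, and two extensions differ by a map $d$ that kills $N$. If $gdf=1_H$ for some $f,g$, then $1-fgd$ fixes $N$ and kills $f(H)$, contrary to Fact~\ref{pi}(2). So $W_H$ is well defined on maps. For the second statement, write $\overline N=\overline{N'}\oplus X$. Then $W_H(N)=W_H(N')\oplus W_H(X)$, and the projection $N\to X$ factors through $N/N'$.
\end{proof}

\section{Tagged groups and arbitrary division rings}\label{tagged}

For a division ring $\Delta$, write $\Delta^{(X)}$ for the right vector space with basis $X$.

\begin{Lemma}\label{frame}
There are a countable set $X$, a surjection $\rho:X\to\omega$ and, for each $n\ge2$, a partition of the injective $n$-tuples from $X$ into classes, such that:
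\begin{enumerate}
\item Every permutation of $\omega$ lifts along $\rho$ to a permutation of $X$ preserving each class.
\item Let $\Delta$ be a division ring, $c$ a class of $n$-tuples, and $\lambda_1,\dots,\lambda_n\in\Delta\setminus\{0\}$. The subgroup of $\Delta^{(X)}$ generated by $\{\sum_iy_i\mu\lambda_i:y\in c,\ \mu\in\Delta\}$ has no element whose support is a single point.
\end{enumerate}
\end{Lemma}

\begin{proof}
We build $X_t=\{x_0,\dots,x_t\}$ together with a finite set $\F_t$ of partial injections of $X_t$. Start with $\rho(x_0)=0$ and $\F_0=\{\emptyset\}$. At step $t\ge1$ we treat a triple $(f,x,m)$ such that $f\in\F_{t-1}$, $x\in X_{t-1}\setminus\dom f$, and $\{(\rho u,\rho fu):u\in\dom f\}\cup\{(\rho x,m)\}$ is a partial injection of $\omega$. Add a new point $x_t$ and put
$$\rho(x_t)=m,\qquad f_t=f\cup\{(x,x_t)\},\qquad \F_t=\F_{t-1}\cup\{f_t,f_t^{-1}\}.$$
Arrange that every such triple is eventually treated. Let $X=\bigcup X_t$ and $\F=\bigcup\F_t$. The classes are those of the equivalence relation generated by $y\sim fy$ for $f\in\F$. Clause (1) follows by going back and forth within $\F$.

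For (2), let $s$ be least such that some $y\in c$ lies in $X_s$. Define subgroups $U_t\le\Delta^{(X_t)}$ by
$$U_s=\Big\{\sum_iy_i\mu\lambda_i:\mu\in\Delta\Big\},\qquad U_t=U_{t-1}+f_t\big(U_{t-1}\cap\Delta^{(\dom f_t)}\big)\quad(t>s).$$
We show by induction that each $g\in\F_t$ maps $U_t\cap\Delta^{(\dom g)}$ into $U_t$, and that no element of $U_t$ has a one-point support. Then $\bigcup U_t$ contains the subgroup in (2), and we are done.

By the choice of $s$, the tuple $y$ contains $x_s$ and lies in the domain of no member of $\F_s$. This settles $t=s$. Let $t>s$, with $f_t$ built from $(f,x,m)$, and write a typical element of $U_t$ as $u+f_tu'$. If its $x_t$-coordinate is zero, then $u'$ is supported in $\dom f$, so $f_tu'\in U_{t-1}$. Hence $U_t\cap\Delta^{(X_{t-1})}=U_{t-1}$, which gives the first assertion for all $g\ne f_t^{-1}$. If $u+f_tu'$ is supported in the range of $f_t$, then $u$ is supported in the range of $f$, and $f_t^{-1}(u+f_tu')=f^{-1}u+u'\in U_{t-1}$. Finally, an element of $U_t$ with one-point support either lies in $U_{t-1}$ or is carried there by $f_t^{-1}$, so there is none.
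\end{proof}

Let $V$ be the free abelian group with basis $(e_i:i\in\omega)$, and let $V_{>i}$ be spanned by $\{e_l:l>i\}$. An automorphism of $V$ is \emph{triangular} if it maps each $V_{>i}$ onto itself.

\begin{Proposition}\label{tags}
There is a Borel assignment, to each graph $G$ on $\omega$, of direct summands $(V_j^G:j\in\omega)$ of $V$ with $V_0^G=V$, such that:
\begin{enumerate}
\item If $G\cong G'$, then a triangular automorphism of $V$ takes each $V_j^G$ onto $V_j^{G'}$.
\item If $\Delta$ is a division ring and a linear automorphism of $V\otimes\Delta$ takes each $V_j^G\otimes\Delta$ onto $V_j^{G'}\otimes\Delta$, then $G\cong G'$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Take $(X,\rho)$ from Lemma~\ref{frame}. Identifying $\omega$ with $X\times X$, take a second copy $X'$ with its surjection $(\rho_1,\rho_2):X'\to X\times X$. Call $X$, $X'$ and the classes of tuples from either set the \emph{sorts}, and let $Y$ be their disjoint union. The \emph{structure maps} are $\rho_1,\rho_2$ and the coordinate projections $\pi_i$ of the classes. We tag the following direct summands of $\Z^{(Y)}$:
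\begin{itemize}
\item $\Z^{(Y)}$, $0$, and the span of each sort;
\item for each structure map $f$, the span of $\{y-f(y):y\in\dom f\}$;
\item the span of $\{x'\in X':\rho\rho_1x'=\rho\rho_2x'\}$;
\item the span of $\{x'\in X':(\rho\rho_1x',\rho\rho_2x')\hbox{ is an edge of }G\}$.
\end{itemize}
Let $\pi:V\to\Z^{(Y)}$ send each $e_i$ into $Y$, taking every value infinitely often. The $V_j^G$ are the preimages of the tags.

(1) By two applications of Lemma~\ref{frame}(1), an isomorphism $G\to G'$ lifts to a permutation $\sigma$ of $Y$ that matches the tags. We need a triangular $g$ with $\pi g=\sigma\pi$. Partition $\omega=I\cup I'$ so that $i\mapsto\pi e_i$ takes every value infinitely often on each part. For $i\in I'$, put $\nu'e_i=0$ and choose $\nu e_i$ in the span of $\{e_l:l\in I,\ l>i\}$ with $\pi(e_i+\nu e_i)=\sigma\pi e_i$. For $i\in I$, put $\nu e_i=0$ and choose $\nu'e_i$ in the span of $\{e_l:l\in I',\ l>i\}$ with $\sigma\pi(e_i+\nu'e_i)=\pi e_i$. Then $\nu^2=\nu'^2=0$ and $\pi(1+\nu)=\sigma\pi(1+\nu')$. Take $g=(1+\nu)(1-\nu')$.

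(2) As $\ker\pi$ is tagged, we get an automorphism of $\Delta^{(Y)}$ matching the tags. It preserves the span of each sort and commutes with the linear extensions of the structure maps. By Lemma~\ref{frame}(2), a non-zero vector of $\Delta^{(X)}$ has at least two points in its support if and only if it equals $\sum_i\pi_i(u)\lambda_i$ for some class $c$, some $u\in\Delta^{(c)}$ and some non-zero $\lambda_i$. This condition is preserved in both directions, so the automorphism permutes the lines $x\Delta$ for $x\in X$. The same holds for $X'$. The resulting permutations of $X$ and $X'$ commute with $\rho_1$ and $\rho_2$. By the last two tags, they induce a permutation of $\omega$ taking $G$ to $G'$.
\end{proof}

\section{From tagged groups to $R$-modules}\label{amalgam}

\begin{Definition}\label{system}
A \emph{coding system} consists of the following.
\begin{enumerate}
\item A countable module $B$, a tuple $a$ from $B$, and a set $p(x)\subseteq\tp^+(a)$.
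\item For each $n\in\omega$, a division ring $\Delta_n$, an additive functor $W_n$ from $R$-modules to right $\Delta_n$-spaces, and additive maps $z\mapsto[z]_n$ from $p(N)$ to $W_n(N)$, natural in $N$. We require that $W_n$ have the exactness property of Lemma~\ref{W}, and that $[a]_n$ be a basis of $W_n(B)$.
\item For each $\eps\in2^\omega$, a sequence $q_\eps(x,y)$ of pp formulas, depending on $\eps$ in a Borel way, such that $q_\eps(a,y)$ is finitely satisfiable in $B$. We call $w$ an \emph{$\eps$-witness} for $z$ if $(z,w)$ satisfies all but finitely many terms of $q_\eps$.
\item A Borel set of pp-types. A tuple is \emph{visible} if its pp-type is in this set. We require that $z\in p(N)$ be visible whenever $[z]_n\ne0$ for infinitely many $n$. We also require that, for visible $z$ and any $w$, the set of $\eps$ for which $w$ is an $\eps$-witness for $z$ be meager.
\end{enumerate}
\end{Definition}

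Fix a coding system and a countable module $M_0$. The Henkin construction gives, in a Borel way, countable modules $B_\eps\succeq B$ realizing $q_\eps(a,y)$. Given a sequence $(\eps_k:k\in\omega)$, let $C$ be the pushout of all the $B_{\eps_k}$ over $B$, and let $C_k\subseteq C$ be the pushout of the $B_{\eps_l}$ with $l\ne k$. Then $B$ is pure in $C$ and $C/B=\bigoplus_kB_{\eps_k}/B$, so each $C_k$ is pure as well. We choose the sequence so that, for every $k$,
\begin{equation}\label{generic}
\hbox{in each of $M_0$, $C_k$ and $C_k/B$, no visible tuple has an $\eps_k$-witness.}
\end{equation}
This is a Borel condition. The three modules are countable and do not depend on $\eps_k$, so the condition holds for comeager many $\eps_k$ when the other coordinates are fixed. By the Kuratowski--Ulam theorem, comeager many sequences satisfy it for all $k$.

Fix $j:\omega\to\omega$ taking each value infinitely often. With tensor products taken over $\Z$, put
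$$A_G=B\otimes V+\sum_kB_{\eps_k}\otimes V^G_{j(k)}\ \subseteq\ C\otimes V.$$
The map $G\mapsto A_G$ is Borel. The submodule $B\otimes V$ is pure, and
\begin{equation}\label{quot}
A_G/(B\otimes V)=\bigoplus_k(B_{\eps_k}/B)\otimes V^G_{j(k)}
\end{equation}
is a direct summand of $(C/B)\otimes V$. Hence $A_G$ is pure in $C\otimes V$. If $g$ is as in Proposition~\ref{tags}(1), then $1\otimes g$ takes $A_G$ onto $A_{G'}$.

To recover $G$, fix a non-principal ultrafilter on $\omega$. Let $\Delta$ and $W(N)$ be the ultraproducts of the $\Delta_n$ and of the $W_n(N)$, and let $[z]\in W(N)$ be the class of $([z]_n)_n$. Let $\Theta_j(N)$ be the subspace spanned by the $[z]$ such that $z\in p(N)$ has an $\eps_k$-witness in $N$ for every $k$ with $j(k)=j$. An isomorphism of modules induces a $\Delta$-linear isomorphism respecting all the $\Theta_j$.

\begin{Proposition}\label{decode}
The map $v\otimes\delta\mapsto[a\otimes v]\delta$ embeds $V\otimes\Delta$ in $W(M_0\oplus A_G)$, and it takes $V_j^G\otimes\Delta$ onto $\Theta_j(M_0\oplus A_G)$. Hence $M_0\oplus A_G\cong M_0\oplus A_{G'}$ if and only if $G\cong G'$.
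\end{Proposition}

\begin{proof}
By (\ref{generic}) we have $\Theta_j(M_0)=0$, so we may ignore $M_0$. By purity we may compute in $W(C\otimes V)$. The map is injective because $[a]\ne0$ in $W(C)$. If $v\in V_j^G$, $j(k)=j$, and $b\in B_{\eps_k}$ realizes $q_{\eps_k}(a,y)$, then $b\otimes v$ is an $\eps_k$-witness for $a\otimes v$. This gives one inclusion.

Conversely, suppose $z=\sum_{i<m}z_i\otimes e_i\in p(A_G)$ has an $\eps_k$-witness whenever $j(k)=j$. Choose such a $k$ with every $z_i$ in $C_k$. Homomorphisms preserve witnesses. The $i$-th coordinate map $A_G\to C$, followed by the projection $C\to C_k/B$, sends $z$ to $z_i+B$. By (\ref{generic}), this tuple is not visible. By exactness, $[z_i]_n\in W_n(B)$ for almost all $n$. So $[z]=\sum_{i<m}[a\otimes e_i]\delta_i$ for some $\delta_i\in\Delta$.

Now let $\lambda:V\to\Z$ vanish on $V_j^G$. Then $1\otimes\lambda$ maps $A_G$ into $C_k$. By (\ref{generic}) the image of $z$ is not visible, so $\sum_i\lambda(e_i)\delta_i=0$. As $V/V_j^G$ is free, it follows that $\sum_ie_i\otimes\delta_i\in V_j^G\otimes\Delta$. The last statement now follows from Proposition~\ref{tags}.
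\end{proof}

\section{Proving Borel completeness}\label{positive}

\subsection{Wide tuples}

A set $q(x,y)$ of pp formulas is \emph{consistent over $a$} if $q(a,y)$ is finitely satisfiable. This depends only on $\tp^+(a)$. We call $a$ \emph{wide} if, for some finite $y$, there are uncountably many sets $q(x,y)$ consistent over $a$, no two of which have a union consistent over $a$.

\begin{Theorem}\label{wide}
Let $T$ be a complete theory of modules over a countable ring. If some unlimited module has a wide tuple, then $T$ is Borel complete.
\end{Theorem}

\begin{proof}
It suffices to find a coding system with $B$ unlimited. Indeed, $A_G$ is then unlimited by (\ref{quot}). So $M_0\oplus A_G\models T$ for any countable $M_0\models T$, and Proposition~\ref{decode} applies.

\medskip\noindent{\bf Case 1.} Some unlimited, indecomposable, pure-injective $H$ realizes uncountably many pp-types over some non-zero tuple $a$.

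Each of these types is a maximal set consistent over $a$. For a larger set would be realized in $H$, and every endomorphism of $H$ fixing $a$ is an automorphism. The maximal sets form a $G_\delta$ in the space of sets of formulas. So for some $y$ they include a Cantor set, which we index by $2^\omega$. Let $q_\eps$ list the conjunctions of the initial segments of the $\eps$-th set. Let $B\preceq H$ be countable and contain $a$, let $p=\tp^+(a)$, and let $W_n=W_H$ for all $n$. For $z\in p(N)$, let $[z]_n$ be the class of any $f:H\to\overline N$ with $f(a)=z$. This is well defined because a map killing $a$ is not an embedding. Call $z$ visible if $\tp^+(z)=p$. For such $z$, a given $w$ is an $\eps$-witness for at most one $\eps$. This is a coding system.

\medskip\noindent{\bf Case 2.} Case 1 fails.

\medskip\noindent{\bf Claim.} There are pp formulas $\phi_n$ and tuples $a_n$ in unlimited modules such that $\phi_m(a_n)$ holds if and only if $m\ne n$.

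\medskip
Let $c$ be a wide tuple in an unlimited module. Its hull realizes uncountably many pp-types over $c$. If $H(c)$ were a finite direct sum of indecomposables, one of them would realize uncountably many pp-types over its component of $c$, giving Case 1. So we can split non-zero summands $K_0,K_1,\dots$ off $H(c)$, one after another. Let $a_n$ be the component of $c$ in $K_n$. By Fact~\ref{pi}(3), some pp formula $\phi_n$ holds of $c-a_n$ but not of $c$. Then $\phi_n(a_n)$ fails. For $m\ne n$, the tuple $a_n$ is a projection of $c-a_m$, so $\phi_m(a_n)$ holds. This proves the Claim.

By Zorn's lemma and Fact~\ref{pi}(5), we may assume that $\tp^+(a_n)$ is maximal among the pp-types in unlimited modules that omit $\phi_n$. Then $H_n=H(a_n)$ is indecomposable. Suppose $H_n=H$ for all $n$ in an infinite set $I$. For each $\eps\in2^I$, the set $\{\phi_n(y-\eps(n)a_n):n\in I\}$ is finitely satisfiable, and so is realized in $H$. A realization satisfies $\phi_n$ exactly when $\eps(n)=0$, which gives Case 1. So, passing to a subsequence, we may assume the $H_n$ are pairwise non-isomorphic.

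Let $H=\prod H_n$, $a=(a_n)_n$, $p=\tp^+(a)$ and $W_n=W_{H_n}$. There is no split embedding $H_n\to\prod_{m\ne n}H_m$. Otherwise some coordinate of the image of $a_n$ would fail $\phi_n$, and maximality would give $H_n\cong H_m$. So $W_n(H)$ has dimension one. For $z\in p(N)$, choose $f:H\to\overline N$ with $f(a)=z$, and let $[z]_n$ be the class of $f|H_n$. As $a-a_n$ satisfies $\phi_n$, this class is zero whenever $\phi_n(z)$ holds. In particular it does not depend on $f$.

Let $B\preceq H$ be countable and contain $a$, and put
$$q_\eps=\big(\phi_n(y-\eps(n)x):n\in\omega\big).$$
The tuple $(\eps(n)a_n)_n$ realizes $q_\eps(a,y)$ in $H$. Call $z$ visible if it fails infinitely many $\phi_n$. If $\phi_n(z)$ fails, then at most one of $\phi_n(w)$ and $\phi_n(w-z)$ holds. This gives the meagerness required in Definition~\ref{system}(4), so we again have a coding system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
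We may assume $M$ is countable. Let $M^*\succeq M$ be $\aleph_1$-saturated and let $U=M^*/M$. Then $U$ is unlimited, the $\phi_n(U)$ descend, and $r_nU\subseteq\phi_n(U)$. The formula $\phi_{n+1}(r_nx)$ defines a subgroup of uncountable index in $M^*$, so some $u_n\in U$ fails it. Let $a=(u_n)_n\in U^\omega$. Then $r_na$ satisfies $\phi_n$ but not $\phi_{n+1}$. For $\eps\in2^\omega$, the set
$$\Big\{\phi_m\Big(y-\sum_{n<m}\eps(n)r_nx\Big):m\in\omega\Big\}$$
is consistent over $a$, as the partial sums $\sum_{n<m}\eps(n)r_na$ show. If $\eps$ and $\eps'$ first differ at $n$, the union of their sets implies $\phi_{n+1}(r_nx)$. So $a$ is wide.
\end{proof}

\subsection{Unbounded finite multiplicities}

The next criterion applies to superstable theories as well.

\begin{Theorem}\label{finite}
Let $(S_n:n\in\omega)$ be finitely presented simple right $R$-modules. Suppose the complete theory $T$ has a model $M_0\oplus L$, where $L=\bigoplus_n\bigoplus_{i\le n}H_{n,i}$, such that:
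\begin{enumerate}
\item $S_m\otimes_RH_{n,i}$ is zero if $m\ne n$, and has dimension one over $\End(S_n)$ if $m=n$;
\item for $i<n$, some homomorphism $H_{n,i}\to H_{n,i+1}$ becomes an isomorphism on applying $S_n\otimes_R-$.
\end{enumerate}
Then $T$ is Borel complete.
\end{Theorem}

\begin{proof}
By L\"owenheim--Skolem, we may assume all the modules are countable. Fix non-zero $s_n\in S_n$. Put $W_n=S_n\otimes_R-$, $\Delta_n=\End(S_n)^{\rm op}$, $p=\emptyset$ and $[z]_n=s_n\otimes z$. As $S_n$ is finitely presented, $W_n$ commutes with products, and $[x]_n=0$ is a pp formula $\phi_n(x)$. Choose $a_n\in H_{n,0}$ with $[a_n]_n\ne0$. Let $B\preceq\prod_nH_{n,0}$ be countable and contain both $a=(a_n)_n$ and $B_0=\bigoplus_nH_{n,0}$. Define $q_\eps$ and visibility from the $\phi_n$, as in Case 2 above. This is a coding system, so we have the modules $A_G$.

For $i\le l\le n$, let $h_{li}:H_{n,i}\to H_{n,l}$ be the composite of the maps in (2). Define $\mu:B_0\otimes V\to L$ as follows: for $x\in H_{n,0}$, let $\mu(x\otimes e_i)$ be $h_{i0}(x)$ if $i\le n$, and $0$ otherwise. Let $N_G$ be the pushout of $\mu$ and the inclusion $B_0\otimes V\subseteq A_G$, with its map $\iota:A_G\to N_G$. The map $G\mapsto N_G$ is Borel.

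The submodule $L$ is pure in $N_G$, with quotient $A_G/(B_0\otimes V)$. Since $B_0\preceq B\preceq B_{\eps_k}$, equation (\ref{quot}) shows that this quotient is unlimited for $Th(B_0)$. As $B_0$ is a summand of $L$, it is unlimited for $T$. Thus $M_0\oplus N_G\models T$.

Suppose $G\cong G'$, and take $g$ from Proposition~\ref{tags}(1), say $ge_i=\sum_{l\ge i}g_{li}e_l$. Let $g$ act on $L$ by $x\mapsto\sum_{i\le l\le n}g_{li}h_{li}(x)$ for $x\in H_{n,i}$. This defines an action of the triangular group for which $\mu$ is equivariant. Hence $N_G\cong N_{G'}$.

For the converse, note that $W_n$ preserves pushouts. So the kernel of $W_n(\iota)$ is $W_n(B)\otimes V_{>n}$. An element $u\in A_G$ has only finitely many non-zero coordinates in $C\otimes V$. Hence, for almost all $n$, we have $[\iota u]_n=0$ if and only if $[u]_n=0$. For the same reason $W(\iota)$ is injective on the copy of $V\otimes\Delta$. Moreover $N_G=L+\iota A_G$, and each element of $L$ satisfies almost all the $\phi_n$. So for $l,l'\in L$ and $z,w\in A_G$, we have $[l+\iota z]=[\iota z]$, and $l'+\iota w$ is an $\eps$-witness for $l+\iota z$ if and only if $w$ is one for $z$. Therefore $W(\iota)$ maps each $\Theta_j(A_G)$ isomorphically onto $\Theta_j(N_G)=\Theta_j(M_0\oplus N_G)$. By Propositions \ref{decode} and~\ref{tags}(2), the isomorphism type of $M_0\oplus N_G$ determines that of $G$.
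\end{proof}

\section{Polynomial identities obstruct Borel completeness}\label{negative}

We say $S_\infty$ \emph{divides} a Polish group if some closed subgroup has a continuous homomorphism onto $S_\infty$.

\begin{Fact}[\cite{LU4}]\label{divides}
If a sentence of $L_{\omega_1,\omega}$ is Borel complete, then $S_\infty$ divides the automorphism group of one of its countable models.
\end{Fact}

By an \emph{identity} we mean a multilinear polynomial in non-commuting variables, with integer coefficients, one of which is $1$. A product of identities in disjoint variables is an identity. If a module over a commutative ring has $k$ generators, then its endomorphism ring is a quotient of a subring of the $k\times k$ matrices. So it satisfies the standard identity of degree $2k$, by the Amitsur--Levitzki theorem. The next proof adapts the familiar staircase argument for matrix units.

\begin{Lemma}\label{stair}
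If $N$ is a countable module and $\End(N)$ satisfies an identity, then $S_\infty$ does not divide $\Aut(N)$.
\end{Lemma}

\begin{proof}
Suppose $K\le\Aut(N)$ is closed and $\pi:K\to S_\infty$ is continuous and onto. Then $\pi$ is open. So for each tuple $b$, the image of the stabilizer $K_b$ contains the pointwise stabilizer of some finite $F(b)\subseteq\omega$. Take $F(\emptyset)=\emptyset$. By continuity, choose a tuple $a_0$ such that $\pi(K_{a_0})$ fixes $0$. Then $\rho(ga_0)=\pi(g)(0)$ defines an equivariant map on the orbit of $a_0$.

For $i\ge1$, choose $g_i\in K$ fixing $a_0,\dots,a_{i-2}$ such that $a_i=g_ia_{i-1}$ satisfies
$$\rho(a_i)\notin F(a_0,\dots,a_{i-1})\cup\{\rho(a_{i-1})\}.$$
This is possible because $\rho(a_{i-1})\notin F(a_0,\dots,a_{i-2})$. Put $x_i=g_i-1$, $v_0=a_0$ and $v_i=a_i-a_{i-1}\ne0$. Then $x_iv_{i-1}=v_i$, and $x_lv_{i-1}=0$ for $l>i$. So $x_n\cdots x_1v_0\ne0$, while the product of $x_1,\dots,x_n$ in any other order kills $v_0$. Thus no identity of degree $n$ holds, for any $n$.
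\end{proof}

\begin{Proposition}\label{PI}
Suppose a Borel map assigns to each countable $N\models T$ a countable module $N'$ and a real, which together form a complete isomorphism invariant. If every $\End(N')$ satisfies an identity, then $T$ is not Borel complete.
\end{Proposition}

\begin{proof}
Code the real by a rigid structure on a second sort. The isomorphic copies of the values form an invariant analytic set. It lies inside the invariant coanalytic set of those two-sorted structures whose module has an endomorphism ring satisfying an identity. By invariant separation and the Lopez-Escobar theorem \cite{Kechris}, the models of some sentence of $L_{\omega_1,\omega}$ lie between the two sets. Apply Fact~\ref{divides} and Lemma~\ref{stair} to this sentence.
\end{proof}

To find $N'$, we split off a divisible part of $N$.

\begin{Lemma}\label{split}
Let $A,I$ be ideals of $R$. Assume that $R/A$ has an artinian classical right quotient ring $Q$, and that the multiplication map $I\otimes_RQ\to Q$ is bijective. Let $Y$ be a $Q$-module of finite length. Suppose every countable $N\models T$ has the following properties, where $F$ and $\tilde N$ are the kernel and image of $N\to Q\otimes_RN$.
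\begin{enumerate}
\item $Q\otimes N$ is a direct summand of a direct sum of copies of $Y$.
\item $F$ is finite and $IF=0$.
\item The rings induced by $\End(N)$ on the groups $\tilde N/c\tilde N$, for $c$ regular in $R/A$, satisfy a common identity.
\end{enumerate}
Then $T$ is not Borel complete.
\end{Lemma}

\begin{proof}
Let $N^0=\bigcap_cc\tilde N$. This is the largest $Q$-submodule of $Q\otimes N$ inside $\tilde N$. The ring $\End(Y)$ is semiprimary. Let $J$ be its radical, with $J^l=0$. The functor $\Hom(Y,-)$ identifies the modules in (1) with the projective $\End(Y)$-modules. Put $P=\Hom(Y,Q\otimes N)$ and $P^0=\Hom(Y,N^0)$. Lifting a projective cover of the image of $P^0$ in $P/PJ$ to $P^0$ gives a decomposition
$$Q\otimes N=U\oplus C,\qquad U\subseteq N^0,$$
in which $\Hom(Y,U)$ and $P^0$ have the same image in $P/PJ$. By Nakayama's lemma, the same $C$ is a complement to every other choice of $U$.

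We have $\tilde N=U\oplus(C\cap\tilde N)$. Let $E$ and $N'$ be the preimages in $N$ of the two summands. As $IF=0$, multiplication gives a map $U\cong I\otimes_RU\to E$, which is a section with image $IE$. So $N=IE\oplus N'$, with $IE\cong U$. The isomorphism types of $U$ and of $N'\cong N/IE$ do not depend on the choice of $U$, and together they determine that of $N$. We can choose $U$ in a Borel way: run through the maps from the indecomposable summands of $Y$ to $N^0$, and keep those that are independent of their predecessors in $P/PJ$. The module $U$ is described by finitely many multiplicities.

By (2) and (3), there is an identity whose values in $\End(N')$ kill $F$ and map $C\cap\tilde N$ into $N^0$. Such a value maps $C$ into $C\cap N^0$, so it maps $\Hom(Y,C)$ into $\Hom(Y,C)J$. Hence a product of $l$ values maps $N'$ into $F$, and a product of $l+1$ values is zero. Now apply Proposition~\ref{PI}.
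\end{proof}

\section{Proofs of the classifications and their corollaries}\label{proofs}

\begin{proof}[Proof of Corollary~\ref{flat}]
Let $M$ be flat, and take a chain $\phi_n(M)$ with infinite indices. We have $\phi_n(M)=\phi_n(R)M$, and the right ideal $\phi_n(R)$ is finitely generated by coherence \cite[Chapter 14]{Prest}. One of its generators serves as $r_n$ in Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{noeth}]
The pp-definable subgroups of ${}_RR$ are exactly the right ideals, so (2) and (3) are equivalent. They imply (1) by Corollary~\ref{flat}. Assume that (3) fails and that $R$ is infinite. We verify the hypotheses of Lemma~\ref{split}. For the ring theory used here, see \cite{GW}.

If $c$ is a regular element of a factor ring $S$ of $R$, then the chain $c^nS$ shows that $cS$ has finite index. In a prime noetherian ring, every non-zero ideal contains a regular element. So every non-zero ideal of a prime factor ring has finite index, and every prime of infinite index is minimal.

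Let $A$ be the largest finite ideal of $R$, and let $\bar R=R/A$. A finite one-sided ideal of a noetherian ring generates a finite ideal. So $\bar R$ has no non-zero finite one-sided ideals.

\medskip\noindent{\bf Claim 1.} If $c\in\bar R$ is regular modulo every prime of infinite index, then $c$ is regular.

\medskip
A left affiliated series for $\bar R$ is a finite chain of ideals in which each factor has a prime left annihilator $P$ and is a torsion-free left $\bar R/P$-module. If $P$ has finite index, the factor is finite. Otherwise, left multiplication by $c$ is injective on it. So the right annihilator of $c$ is finite, hence zero. The other side is symmetric.

\medskip
By Claim 1, every element that is regular modulo the prime radical of $\bar R$ is regular. By Small's theorem, $\bar R$ has an artinian classical quotient ring $Q$. An ideal of finite index lies in no prime of infinite index. Applying Goldie's theorem modulo the intersection of those primes, and then Claim 1, we see that such an ideal contains a regular element. Hence $X\otimes_RQ=0$ for every finite right module $X$. Let $I$ be the left annihilator of $A$. It has finite index and $I\cap A$ is finite, so $I\otimes_RQ\cong((I+A)/A)\otimes_{\bar R}Q\cong Q$.

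\medskip\noindent{\bf Claim 2.} The rings $M_k(R/\mathfrak a)$, for $\mathfrak a$ an ideal of finite index, satisfy a common identity.

\medskip
Some product of primes is zero, so it suffices to treat the finite quotients of a prime factor ring $S$. We may assume that $S$ is infinite and has a non-zero finite quotient. Then $S$ has a regular non-unit $c$. Let $m=[S:cS]$. As a left module over the commutative ring $\Z[c]$, each $(S/c^nS)^k$ is generated by $mk$ elements, and $M_k(S)$ acts on it from the right by endomorphisms. The action on all of these modules together is faithful, since an ideal inside $\bigcap c^nS$ has infinite index. So $M_k(S)$ satisfies the standard identity of degree $2mk$.

\medskip
Now let $N\equiv R^k$. Flatness is elementary over a right noetherian ring, so $N$ is flat. Thus $Q\otimes N$ is projective, and we take $Y=Q$. Also $F=AN$, which is finite and is killed by $I$. For regular $c$, the preimage of $c\bar R$ contains an ideal $\mathfrak a$ of finite index, and $N/\mathfrak aN\cong(R/\mathfrak a)^k$. So Claim 2 gives the last hypothesis of Lemma~\ref{split}.
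\end{proof}

\begin{proof}[Proof of Theorem~\ref{comm}]
If (a) holds, apply Theorem~\ref{main} with $\phi_n(M)=r^nM$ and $r_n=r^n$.

Suppose (b) holds, so that $M$ is not finitely generated. We may assume $M$ is $\aleph_1$-saturated, hence pure-injective. Choose distinct $\m_n$ with $\dim M/\m_nM>n$. We use the structure of pure-injective modules over a Dedekind domain \cite{Ziegler}, or of flat pure-injective modules \cite{Enochs}. In either case $M$ has a direct summand $\prod_\m M^{(\m)}$, where $M^{(\m)}$ is the completion of a direct sum of $\dim M/\m M$ non-zero cyclic $\hat R_\m$-modules. These cyclic modules are free in the flat case. Choose $n+1$ of them for $\m_n$, and order them so that each maps onto the next. As direct sums and products are elementarily equivalent, Theorem~\ref{finite} applies with $S_n=R/\m_n$.

Now assume that (a) and (b) both fail, and let $N\equiv M$ be countable.

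\medskip\noindent{\bf Case 1.} $R$ is a Dedekind domain.

Outside a finite set of maximal ideals, $d_\m(M)$ is bounded. Choose $r\ne0$ lying in all the non-zero exceptional ideals, and choose $s=r^n$ with $sM/rsM$ finite. Then there is $k$ with $d_\m(sN)\le k$ for all $\m\ne0$. The $\m$-primary part of $N$ is pure, so a basic submodule of it has only finitely many cyclic summands not killed by $s$. Hence each primary part is the direct sum of a divisible module and a bounded one.

Write $N=D\oplus N_1$, with $D$ divisible and $N_1$ reduced. For $c\ne0$, multiplication by $c$ is injective on some $c^eN_1$. If $x\in\bigcap_{b\ne0}bN_1$, the unique $y\in c^eN_1$ with $cy=x$ lies in every $bN_1$. So this intersection is divisible, hence zero, and $D=\bigcap_{b\ne0}bN$. The $r$-power torsion $F$ of $N/D$ is bounded and pure. Hence
$$N\cong D\oplus F\oplus N',\qquad N'=(N/D)/F.$$
The three parts are invariants of $N$, computed in a Borel way. The first two are classified by countable sequences of dimensions. Since $N'\cong sN'$ is a quotient of $sN$, each $N'/bN'$ with $b\ne0$ has $k$ generators. As $\bigcap_{b\ne0}bN'=0$, the ring $\End(N')$ satisfies the standard identity of degree $2k$. Proposition~\ref{PI} applies.

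\medskip\noindent{\bf Case 2.} $M$ is flat or finitely generated.

If $M$ is finitely generated, we may assume it is faithful. Let $\Sigma$ be the set of elements lying in no minimal prime. Let $Q=\Sigma^{-1}R$ and $A=\ker(R\to Q)$. Then $Q$ is the artinian quotient ring of $R/A$.

We first show that $M/sM$ is finite for $s\in\Sigma$. Choose $n$ with $s^nM/s^{n+1}M$ finite. If $M$ is flat, this module is $M/\mathfrak bM$, where $\mathfrak b=sR+\Ann(s^n)$, and some power of $\mathfrak b$ lies in $sR$. If $M$ is finitely generated, this module is supported at every prime containing $s$, so $R/sR$ is finite. In both cases $M/sM$ is finite. As (b) fails, the modules $N/sN\cong M/sM$ have a bounded number of generators. This gives hypothesis (3) of Lemma~\ref{split}.

If $M$ is flat, take $Y=Q$ and $I=sR$, where $s\in\Sigma$ kills $A$. Then $Q\otimes N$ is projective. Also $F=AN$ is finite, being a quotient of a finite power of $N/sN$.

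If $M$ is finitely generated, take $Y=Q\otimes M$ and $I=sR$, where $s\in\Sigma$ kills the $\Sigma$-torsion of $M$. That torsion is finite, and by elementary equivalence it is isomorphic to $F$. The module $N$ embeds purely in an ultrapower $M^*=M\otimes R^*$, and $R^*$ is flat. So $Q\otimes N$ is pure in $Y\otimes_Q(Q\otimes R^*)$, which is a summand of a direct sum of copies of $Y$. Since $Y$ has the DCC on pp-definable subgroups, every pure submodule of such a sum is a summand.

In both situations Lemma~\ref{split} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ab}]
If $Th(A)$ is not Borel complete, take $n=|s|$ in Case 1 above. Conversely, suppose $n$ and $k$ exist. For $p\nmid n$ we have $A/pA\cong nA/pnA$, so (b) fails. Given $r\ne0$, choose $m$, and $u$ prime to $r$, such that $n$ divides $ur^m$. Then $r^mA/r^{m+1}A\cong ur^mA/ur^{m+1}A$ is a quotient of the finite group $nA/rnA$. So (a) fails.
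\end{proof}

\section{Proof of Theorem~\ref{examples}}\label{ex}

The first two examples rest on the simplicity of filtered vector spaces. Let $Z'=Z'_0\supseteq Z'_1\supseteq\cdots$ be countable vector spaces. If $\bigcap Z'_n=0$, there is a basis such that each $Z'_n$ is spanned by part of it. To build it, add one vector at a time, choosing it as deep in the chain as possible within its coset modulo the span of the earlier ones. So, in general, the filtered space is determined by the dimensions of $\bigcap Z'_n$ and of the $Z'_n/Z'_{n+1}$.

We also need this over a fixed subspace $Z$, where $Z_n=Z\cap Z'_n$ is fixed and $\bigcap Z_n=0$. Let $Z^c=\bigcap_n(Z+Z'_n)$. The chain induced on $Z'/Z^c$ has zero intersection. Lifting a basis as above, level by level, splits $Z^c$ off as a filtered space. The natural map $Z^c\to\varprojlim Z/Z_n$ has kernel $\bigcap Z'_n$. So $Z'$ is determined over $Z$ by the countable image of this map and a sequence of dimensions. In particular, isomorphism over $Z$ is Borel.

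\medskip\noindent{\bf Proof of (1).}
Let $k=\overline{\FF}_3(z)$ and $K=k(z^q:q\in\Z[\frac12])$. Fix a homomorphism $\chi:\Z[\frac12]\to\overline{\FF}_3^{\times}$ with kernel $\Z$. Let $S$ be the skew polynomial ring over $K$ in a variable $t$, with $tz^q=\chi(q)z^qt$. Below, $q$ ranges over $\Z[\frac12]\cap[0,1)$, and $2^{h(q)}$ is its denominator. Then $S=\bigoplus_qz^qk[t]$. Its localization $D=\bigoplus_qz^qk(t)$ is a domain and is a union of subrings of finite dimension over $k(t)$. So $D$ is a division ring.

Fix countable $k$-spaces $Z=Z_0\supsetneq Z_1\supsetneq\cdots$ with zero intersection. Let $E$ be the divisible $(t-1)$-primary $k[t]$-module with socle $Z$. In the $S$-module $S\otimes_{k[t]}E=\bigoplus_qz^q\otimes E$, the summand $z^q\otimes E$ is the $(t-\chi(q))$-primary part. Put
$$F=\bigoplus_{q\ne0}z^q\otimes Z_{h(q)},\qquad R_q=\{r\in z^qk[t]:rF\subseteq F\},\qquad R=\bigoplus_qR_q,$$
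and let $M$ be the $R$-module $(S\otimes E)/F$.

We have $R_0=k[t]$. Also $z^q(t^{2^{h(q)}}-1)\in R_q$. Indeed, this element kills $z^{q'}\otimes Z$ when $h(q')\le h(q)$, and otherwise $q+q'$ and $q'$ have the same denominator. So $R_q=r_qk[t]$, where $r_q=z^qf_q$ for a non-zero polynomial $f_q$. Hence $D=R\otimes_{k[t]}k(t)$ is the localization of $R$ at the non-zero polynomials.

Identify $E$ with the $(t-1)$-primary part of $M$. For $q\ne0$, the element $r_q$ maps $E$ onto the $(t-\chi(q))$-primary part, with kernel $\{x\in E:f_qx\in Z_{h(q)}\}$. It follows that
$$Z=\{x\in M:(t-1)x=0\},\qquad Z_{h(q)}=\{f_qx:x\in M,\ (t-1)f_qx=0=r_qx\}.$$
So $M$ fails the DCC on pp-definable subgroups. As $k$ is infinite and central, $M\equiv M^{(\omega)}$.

Let $N\equiv M$ be countable, and let $Z'_n\subseteq N$ be defined by the same formulas. Over $k[t]$, the module $N$ is divisible, and its torsion is the direct sum of the $(t-\chi(q))$-primary parts $N_q$. The statement above about $r_q$ is first order on the elements of any bounded order. So $r_q$ maps $N_0$ onto $N_q$, with kernel $\{x\in N_0:f_qx\in Z'_{h(q)}\}$. Thus the torsion of $N$ is the quotient of $R\otimes_{k[t]}N_0=\bigoplus_qr_q\otimes N_0$ by a submodule that is determined by the $Z'_n$. Moreover $N_0$ is the injective envelope of $Z'_0$ over $k[t]$. So the filtered space $Z'$ determines the torsion as an $R$-module.

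Modulo its torsion, $N$ is a $D$-vector space. By divisibility, each basis vector lifts to a $k[t]$-linear map $k(t)\to N$, and hence to an $R$-linear map $D\to N$. So the torsion splits off. Therefore $N$ is classified by a sequence of dimensions, and $Th(M^{(\omega)})$ is smooth.

\medskip\noindent{\bf Proof of (2).}
Keep $R$ and $M$. If $M\preceq N$, then $N_0$ is the injective envelope of $E+Z'_0$, and $E\cap Z'_0=Z$. So the argument above shows that $N$ is determined over $M$ by the type of $Z'$ over $Z$, together with one dimension over $D$. Hence isomorphism over $M$ is Borel. Let
$$R'=\begin{pmatrix}\FF_3&R&M\\0&\FF_3&M\\0&0&\FF_3\end{pmatrix},$$
with matrix units $e_{ij}$. For $X\equiv{}_{R'}R'$, put $X_i=e_{ii}X$ and
$$N=\{x\in X_2:te_{12}x\in e_{12}X_2\}.$$
This pp-definable subgroup has index $3$ in $X_2$. It is an $R$-module under the action defined by $e_{12}(r\cdot x)=re_{12}x$. For $X=R'$ it is $M$, so ${}_{R'}R'$ is not superstable.

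Choose $u\in X_3\setminus\{0\}$ and $v\in X_2\setminus N$. The following statements hold in $R'$ for all such choices, and so they hold in $X$:
\begin{itemize}
\item $X_3=\FF_3u$, and $m\mapsto me_{23}u$ is an elementary embedding of $M$ in $N$;
\item $(r,x)\mapsto re_{12}v+e_{12}x$ is an injection of $R\oplus N$ into $X_1$.
\end{itemize}
So $(X,u,v)$ is classified by the type of $N$ over $M$ and the codimension of $R\oplus N$ in $X_1$. Isomorphism of these triples is therefore Borel. As there are only countably many choices of $(u,v)$, isomorphism of countable models of $Th({}_{R'}R')$ is Borel as well.

\medskip\noindent{\bf Proof of (3).}
Let $L=\bigoplus_nM_{n+1}(\FF_2)$ and $R=\FF_2\cdot1+L$. This ring is von Neumann regular, so the pp-definable subgroups of ${}_RR$ are the principal right ideals. Each of these is finite or of finite index, so ${}_RR$ is superstable. As $L$ is pure, $R\equiv R/L\oplus L$. Theorem~\ref{finite} applies, with $S_n$ a row of $M_{n+1}(\FF_2)$ and with $H_{n,0},\dots,H_{n,n}$ its columns. \qed

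\end{document}
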